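\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Min}{Min}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\NN}{\mathfrak N}
\newcommand{\Rh}{\widehat R}

\begin{document}

\title[Krull's Height Theorem]{Krull's Height Theorem for local rings\\ with finitely generated maximal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local ring of positive dimension whose maximal ideal $M$ is finitely generated, satisfies $\bigcap_j M^j=0$, and is minimal over an ideal $I$ with $d$ generators. For $d=1$ and $M$ containing a nonzerodivisor, Olberding found a height one maximal ideal in an integral overring of $R$. We prove for every $d$ that, after $d-1$ indeterminates are adjoined, the normalized blow-up of $I$ has a closed point of height at most $d$. Every complete local domain of dimension $d\ge 2$ is the completion of a ring for which neither the blow-up nor any of the indeterminates can be omitted. MSC 2020: 13C15, 13B22, 13B35.
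\end{abstract}

\maketitle

\section{Introduction}

In a Noetherian ring, a prime ideal minimal over an ideal with $d$ generators has height at most $d$. This is Krull's Height Theorem. Outside the Noetherian class there is no such bound, even for finitely generated primes, since a valuation domain with principal maximal ideal can have arbitrarily large dimension. In asking what survives for a finitely generated prime we may localize at it. So let $R$ be a local ring, not necessarily Noetherian, with finitely generated maximal ideal $M$. If also $\bigcap_j M^j=0$, then $R$ is a {\it generalized local ring} in the sense of Cohen \cite{Cohen}.

Olberding \cite{Olb} treated the case $d=1$, mostly under the assumption that $M$ contains a nonzerodivisor. He characterized the rings in which $M=\sqrt{xR}$ for some $x$, and showed that the integral closure $R'$ of $R$ in $R[1/x]$ is then semilocal with principal maximal ideals \cite[Theorem 3.5]{Olb}. If $R$ is moreover a generalized local ring, one of these maximal ideals has height one \cite[Theorem 4.9]{Olb}, although $M$ itself can have any positive height \cite[Example 4.2]{Olb}.

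For larger $d$, Schoutens \cite[Theorem 3.4]{Sch} showed that the least number of generators of an $M$-primary ideal is the dimension of the completion $\Rh$. This does not bound the height of $M$, and passing to an integral extension no longer helps. Heinzer, Rotthaus and Wiegand \cite[Examples 2.1]{HRW} constructed a three-dimensional generalized local UFD whose maximal ideal has two generators. By Going Down, every maximal ideal of every integral extension domain of this ring has height three. Their ring does have maximal chains of primes of length two. In view of the theorem of Ratliff and McAdam \cite{RM} on chains in integral extensions of Noetherian domains, one might hope that a maximal chain of length at most $d$ can always be found in an integral extension domain. We show that this is false as well. However, a statement about heights and a statement about chains both hold once enough indeterminates are adjoined, and we determine how many are needed.

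Let $R(t_1,\dots,t_m)$ be the localization of $R[t_1,\dots,t_m]$ at $M[t_1,\dots,t_m]$. For an ideal $I$ of $R$, an element $x\in I$ and an $R$-algebra $A$, let $A[I/x]'$ be the integral closure in $A[1/x]$ of the $A$-subalgebra $A[I/x]$ generated by the fractions $a/x$, $a\in I$. If $I$ is $M$-primary and $A=R(t_1,\dots,t_m)$, these rings are the charts of what we call the normalized blow-up of $IA$. Its closed points are the maximal ideals of the charts that contain $M$.

\medskip

\noindent{\bf Height Theorem.} {\it Let $R$ be a generalized local ring of positive dimension whose maximal ideal $M$ is minimal over $I=(x_1,\dots,x_d)$. Let $A=R(t_1,\dots,t_{d-1})$, and let $\p$ be a minimal prime of $R$.
\begin{itemize}
\item[(1)] Some $A[I/x_i]'$ has a maximal ideal of height at most $d$ that contains $M$ and a minimal prime lying over $\p$.
\item[(2)] Some finite extension domain of $A/\p A$ has a maximal chain of primes of length at most $d$.
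\end{itemize}}

\medskip

For $d=1$ we have $A=R$ and $A[I/x_1]'=R'$. Thus (1) is then Olberding's theorem, without the assumption that $M$ contains a nonzerodivisor. For $d\ge2$ the blow-up in (1), and all of the indeterminates in (1) and (2), are necessary. This is so even when the completion is $\mathbb C[[X_1,\dots,X_d]]$.

\medskip

\noindent{\bf Sharpness Theorem.} {\it Let $T$ be a complete Noetherian local domain of dimension $d\ge2$, and let $n\ge d$ be an integer. There is a generalized local domain $R$ with completion $T$ such that the rings $A=R(t_1,\dots,t_m)$ have the following properties.
\begin{itemize}
\item[(1)] For all $m\ge 0$, every maximal ideal of every integral extension domain of $A$ has height $n$.
\item[(2)] If $m\le d-2$ and $S$ is an extension domain of $A$ that is integral over a finitely generated $A$-subalgebra, then every maximal ideal of $S$ containing $M$ has height at least $n$.
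\item[(3)] If $m\le d-2$, then every maximal chain of primes in every integral extension domain of $A$ has length $n$.
\end{itemize}}

\medskip

These results are contained in Theorems~\ref{height} and~\ref{sharp}. We reach them in three steps.

\smallskip

{\it First step.} Although $\Rh$ need not be flat over $R$, the normalized blow-ups of $I$ and $I\Rh$ agree modulo every power of $I$. In Theorem~\ref{rees} we use this to describe the local rings at the generic points of the closed fiber. For Noetherian domains these are the Rees valuation rings of $I$ \cite[Chapter 10]{SH}, whose connection with the minimal primes of $\Rh$ is classical; see for example Katz \cite{Katz}.

\smallskip

{\it Second step.} In Section 3 we do not assume that $\bigcap_jM^j=0$. Theorem~\ref{char} is a counterpart for $d$ generators of Olberding's characterization. Theorem~\ref{formula} gives an exact formula for the least height of a closed point of the normalized blow-up, and Theorem~\ref{chain} produces short maximal chains. The Height Theorem follows in Section 4. As a consequence, Krull's bound $\hgt M\le d$ holds in a generalized local ring $R$ whenever $R[t_1,\dots,t_d]$ is catenary.

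\smallskip

{\it Third step.} The rings in the Sharpness Theorem are built in Section 5 by combining two known devices. One is a Noetherian subring of $T$ all of whose proper quotients are complete, as in the work of Heitmann \cite{He} and of Loepp and Rotthaus \cite{LR}. The other is a nested union of polynomial rings generated by tails of series, which goes back to Akizuki and Nagata and is developed in \cite{HRW}.

\medskip

{\it Notation and terminology.} Rings are commutative. We write $k=R/M$, and $\kappa(P)$ for the residue field at a prime $P$. The set of minimal primes of a ring $S$ is $\Min(S)$. Contraction along any homomorphism is written as an intersection. A bar denotes the integral closure of an ideal, or of a domain in its quotient field. A {\it maximal chain} in a domain is a saturated chain of primes from $0$ to a maximal ideal. A ring is {\it catenary} if, for all primes $Q\subseteq N$, the height of $N/Q$ is finite and equals the length of every saturated chain from $Q$ to $N$.

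The ring $\Rh$ is a complete Noetherian local ring with maximal ideal $M\Rh$, and $R/J\cong\Rh/J\Rh$ for every $M$-primary ideal $J$ \cite{Cohen}, \cite[\S2]{Sch}. Every such $J$ is finitely generated. We will also use the following consequence of Going Up and Incomparability.
\begin{itemize}
\item[$(*)$] Let $S_1\subseteq S_2$ be an integral extension in which $N_2$ is the only prime over $N_1$. Then every chain of primes ending at $N_1$ lifts to one ending at $N_2$, and $\hgt N_1=\hgt N_2$.
\end{itemize}

\section{Rees localizations}

In this section and the next, $R$ is a local ring of positive dimension with finitely generated maximal ideal $M$, and $I$ is an $M$-primary ideal. Let $T$ be the quotient of $\Rh$ by its nilradical. By Nakayama's Lemma $M^j\ne M^{j+1}$ for all $j$, so $\Rh$ has positive dimension. Hence
$$e(\q):=\dim\Rh/\q\ \ge 1\qquad\text{for all }\q\in\Min(\Rh).$$
We compare the normalized blow-ups of $I$ and $IT$, beginning with integral closures of ideals.

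\begin{lemma}\label{closure}
If $J$ is an $M$-primary ideal, then $\overline{JT}\cap R=\overline J$.
\end{lemma}

\begin{proof}
Let $a\in\overline{JT}\cap R$. Raising an equation of integral dependence to a power shows that $a$ is integral over $J\Rh$. Thus for some $n$ we have $a^n\in L\Rh$, where $L=\sum_{i=1}^nJ^ia^{n-i}$. Since $L$ is $M$-primary, $a^n\in L$, so $a\in\overline J$. The other inclusion is clear.
\end{proof}

\begin{lemma}\label{compare}
Let $x\in I$, $B=R[I/x]'$ and $C=T[I/x]'$. Then $C$ is a finitely generated $T$-algebra, and $B/x^jB\to C/x^jC$ is an isomorphism for all $j>0$. In particular, $B/xB$ is a finitely generated $R/I$-algebra.
\end{lemma}

\begin{proof}
The ring $T[I/x]$ is reduced and excellent, and $C$ lies in its total quotient ring, so $C$ is finite over it. For $a\in R$ and $n>0$ we claim that
\begin{equation}\label{member}
a/x^n\in B\iff ax^s\in\overline{I^{n+s}}\ \text{ for some }s\ge0.
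\end{equation}
If $ax^s$ is integral over $I^{n+s}$, divide an equation of degree $l$ by $x^{(n+s)l}$ to see that $a/x^n\in B$. Conversely, suppose $z=a/x^n$ satisfies $z^l+\sum_{i=1}^l\gamma_iz^{l-i}=0$ with $\gamma_i\in R[I/x]$. For large $s$, each $x^{(n+s)i}\gamma_i$ is the image of some $c_i\in I^{(n+s)i}$. Then $(ax^s)^l+\sum_i c_i(ax^s)^{l-i}$ vanishes in $R[1/x]$. Multiplying by $x^{vl}$ for large $v$ gives an equation in $R$ showing that $ax^{s+v}\in\overline{I^{n+s+v}}$. This proves \eqref{member}, and the same statement holds for $T$ and $C$.

Suppose $a/x^n\in B$ maps into $x^jC$. Then $a/x^{n+j}\in C$, so $a/x^{n+j}\in B$ by \eqref{member} and Lemma~\ref{closure}. This proves injectivity. Next, each element of $C$ has the form $b/x^n$ with $n>0$ and $b\in\overline{I^nT}$. Choose $a\in R$ with $a-b\in I^{n+j}T$. Then $a\in\overline{I^n}$ by Lemma~\ref{closure}, so $a/x^n\in B$, and $a/x^n-b/x^n\in x^jC$. This proves surjectivity. The last assertion follows because $IC=xC$ and $R/I$ maps onto $T/IT$.
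\end{proof}

Since $IB=xB$, a prime of $B$ contains $x$ if and only if it contains $M$. By the lemma these primes are finitely generated, and they correspond to the primes of $C$ containing $x$. Only finitely many are minimal over $x$. A {\it Rees localization} of $I$ is a ring $B_N$, where $B=R[I/x]'$ for some $x\in I$ and $N$ is minimal over $xB$.

\begin{theorem}\label{rees}
To each Rees localization $W=B_N$ of $I$ there is attached a prime $\q\in\Min(\Rh)$ such that the following hold, with $\p=\q\cap R$.
\begin{itemize}
\item[(1)] The maximal ideal of $W$ is generated by a nonzerodivisor $\pi$.
\item[(2)] The ideal $P=\bigcap_j\pi^jW$ is a prime over $\p$ that contains every nonmaximal prime of $W$, and $W/P$ is a DVR.
\item[(3)] $W_P=R_\p$, and so $\hgt N=1+\hgt\p$.
\item[(4)] $\td_k\kappa(N)=e(\q)-1$.
\end{itemize}
Every $\q\in\Min(\Rh)$ arises in this way, with $x$ chosen from any given finite set of generators of $I$.
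\end{theorem}

\begin{proof}
Let $\NN$ be the prime of $C$ corresponding to $N$, and let $V=C_\NN$. Since $\NN$ is minimal over the nonzerodivisor $x$, the ring $V$ is a reduced Noetherian local ring of dimension one with total quotient ring $V[1/x]$. It is integrally closed in $V[1/x]$, so it is a DVR. Let $\q$ be the kernel of $\Rh\to V$. The field $V[1/x]$ is a localization of $T$. Hence $\q$ is minimal, and $V$ is a localization of a finitely generated birational extension of $\Rh/\q$. Since $\Rh$ is universally catenary and $\kappa(N)=\kappa(\NN)$, the dimension formula \cite[Theorem 15.6]{Ma} gives (4).

By Lemma~\ref{compare}, $W/x^jW\cong V/x^jV$ for all $j$. Thus $NW=\pi W+x^2W$ for some $\pi$. Writing $x=a\pi+bx^2$, we see that $x\in\pi W$, because $1-bx$ is a unit. This proves (1).

Some power of $\pi$ lies in $xW$, so $P=\bigcap_jx^jW$ is the kernel of $W\to V$. It is therefore a prime over $\p$ that does not contain $x$. Every nonzero element of $W/P$ is a unit times a power of $\pi$, so $W/P$ is a DVR. A nonmaximal prime $Q$ of $W$ satisfies $Q\subseteq\pi W$ and $\pi\notin Q$. Hence $Q=\pi Q$ and $Q\subseteq P$. This proves (2), and (3) follows because $B[1/x]=R[1/x]$.

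Now let $\q\in\Min(\Rh)$ be given, and choose a valuation ring $V_0$ of $\kappa(\q)$ dominating $\Rh/\q$. One of the given generators $x$ generates the nonzero ideal $IV_0$. Let $\q'=\q T[1/x]\cap C$, a minimal prime of $C=T[I/x]'$. Then $C/\q'\subseteq V_0$, so $x$ is a nonzero nonunit of $C/\q'$. Choose $\NN$ minimal over $\q'+xC$. Then $\hgt(\NN/\q')=1$, so $\q'$ extends to a prime of $C_\NN[1/x]$ that is both minimal and maximal. This prime is an isolated point of the spectrum. But $C_\NN[1/x]$ has no nontrivial idempotents, since they would lie in the local ring $C_\NN$, which is integrally closed in it. Hence $C_\NN[1/x]$ has only one prime. As $x$ is a nonzerodivisor, $\q'$ is the only minimal prime contained in $\NN$. Thus $\NN$ is minimal over $xC$, and $\q$ is attached to the corresponding Rees localization.
\end{proof}

When $I$ is principal, the theorem accounts for all maximal ideals of the ring $R'$ studied in \cite{Olb}.

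\begin{corollary}\label{principal}
Suppose $M=\sqrt{xR}$, and let $R'$ be the integral closure of $R$ in $R[1/x]$. The maximal ideals of $R'$ are principal and correspond bijectively to the primes $\q\in\Min(\Rh)$. The one corresponding to $\q$ has height $1+\hgt(\q\cap R)$.
\end{corollary}

\begin{proof}
Take $I=xR$, so that $B=R'$. Its maximal ideals are the primes minimal over $x$. The ring $C$ is the normalization of the one-dimensional complete reduced ring $T$, so it is a product of DVRs indexed by $\Min(\Rh)$. Now apply Lemma~\ref{compare} and Theorem~\ref{rees}, noting that a finitely generated, locally principal ideal of a semilocal ring is principal.
\end{proof}

\section{Height theorems}

We first characterize the rings in which $M$ is minimal over $d$ elements. The equivalence of (1) and (2) below is due to Schoutens \cite[Theorem 3.4]{Sch}. The other conditions are modeled on those given for $d=1$ in \cite[Theorem 3.5]{Olb}.

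\begin{theorem}\label{char}
The following are equivalent for $d\ge1$.
\begin{itemize}
\item[(1)] $M$ is the radical of an ideal generated by $d$ elements.
\item[(2)] $\dim\Rh\le d$.
\item[(3)] The Jacobson radical of some integral extension of $R$ is the radical of an ideal generated by $d$ elements.
\item[(4)] The residue field of each Rees localization of $I$ has transcendence degree at most $d-1$ over $k$.
\item[(5)] For each $x\in I$ and $B=R[I/x]'$, the maximal ideals $N\supseteq xB$ for which $NB_N$ can be generated by $d$ elements are dense in $\Spec(B/xB)$.
\item[(6)] $\Spec(R)\setminus\{M\}$ is a union of $d$ affine open subschemes.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (1) implies (3) and (6), and (2) is equivalent to (4) by Theorem~\ref{rees}.

(3) $\Rightarrow$ (2) Let $y_1,\dots,y_d$ be elements as in (3), and let $S=R[y_1,\dots,y_d]$. By Lying Over, $MS$ and $(y_1,\dots,y_d)S$ have the same radical. Hence every maximal ideal of the finite $\Rh$-algebra $S\otimes_R\Rh$ is minimal over $d$ elements, and this Noetherian ring has dimension at most $d$. Its spectrum maps onto $\Spec\Rh$, since surjectivity is preserved by base change. So $\dim\Rh\le d$.

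(2) $\Rightarrow$ (5) The regular locus of the excellent ring $C=T[I/x]'$ is open. By the proof of Theorem~\ref{rees}, it contains the primes minimal over $x$. As $C/xC$ is finitely generated over an Artinian ring, the maximal ideals $\NN\supseteq xC$ with $C_\NN$ regular are dense in $\Spec(C/xC)$. They have height at most $d$ by the dimension formula. The corresponding ideal $N$ of $B$ is finitely generated, and $N/N^2\cong\NN/\NN^2$ by Lemma~\ref{compare}. Now apply Nakayama's Lemma.

(5) $\Rightarrow$ (4) A prime $N_0$ minimal over $xB$ lies in some $N$ as in (5). Let $\NN$ be the corresponding prime of $C$. The maximal ideal of $C_\NN$ can be generated by $d$ elements, and $B/N_0$ is an affine domain over $k$. Hence
$$d\ge\hgt\NN\ge1+\hgt(N/N_0)=1+\td_k\kappa(N_0).$$

(6) $\Rightarrow$ (2) Taking preimages, we see that the punctured spectrum $U$ of $\Rh$ is a union of $d$ affine open subschemes. Thus $H^{i+1}_{M\Rh}(\Rh)\cong H^i(U,\mathcal O_U)=0$ for all $i\ge d$. Since local cohomology does not vanish in degree $\dim\Rh$, we obtain (2).
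\end{proof}

Rees localizations usually sit at nonclosed points of the blow-up. After adjoining indeterminates we can obtain closed points from them, by setting the indeterminates equal to a transcendence basis of the residue field.

\begin{theorem}\label{formula}
Let $I=(x_1,\dots,x_s)$, let $m\ge\dim\Rh-1$, and let $A=R(t_1,\dots,t_m)$. The least height of a maximal ideal containing $M$ in one of the rings $A[I/x_i]'$ is
$$\min_{\q\in\Min(\Rh)}\bigl(e(\q)+\hgt\,(\q\cap R)A\bigr).$$
Moreover, let $\q\in\Min(\Rh)$ and suppose that $\q\cap R$ is a minimal prime of $R$. Then at one of these maximal ideals the local ring $L$ has a unique minimal prime $\mathcal P$, this prime lies over $\q\cap R$, and $L/\mathcal P$ is a regular Noetherian local ring of dimension $e(\q)$.
\end{theorem}

\begin{proof}
Write $t=(t_1,\dots,t_m)$ and $\Sigma=R[t]\setminus M[t]$. Let $x=x_i$ and $B=R[I/x]'$. Integral closure commutes with polynomial extension and with localization, so $A[I/x]'=\Sigma^{-1}B[t]$. Let $N$ be minimal over $xB$. We use the notation $W,\pi,P,\q,\p$ of Theorem~\ref{rees}, and put $e=e(\q)$.

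The maximal ideal of $W(t)$ is generated by $\pi$, so every nonmaximal prime lies in $\bigcap_j\pi^jW(t)$. This intersection is $PW(t)$, because $(W/P)(t)$ is a DVR. The localization of $W(t)$ at $PW(t)$ is $R_\p(t)=A_{\p A}$. Therefore
\begin{equation}\label{extended}
\hgt N[t]=1+\hgt\p A.
\end{equation}
The ring $\Sigma^{-1}(B/N)[t]=(B/N)\otimes_kk(t)$ is an affine domain of dimension $e-1$ over $k(t)$, so all its maximal ideals have height $e-1$. Hence every maximal ideal of $A[I/x]'$ containing $N$ has height at least $e+\hgt\p A$. Each maximal ideal containing $M$ contains some such $N$, so the displayed minimum is a lower bound.

Choose $u_1,\dots,u_{e-1}\in B$ whose images form a transcendence basis of $\kappa(N)$ over $k$, and let
$$\mathcal N=(N,\ t_1-u_1,\ \dots,\ t_{e-1}-u_{e-1})B[t].$$
The domain $B[t]/\mathcal N\cong(B/N)[t_e,\dots,t_m]$ contains $k[t]$ and is algebraic over it. So $\Sigma^{-1}\mathcal N$ is a maximal ideal of $A[I/x]'$ containing $M$. By \cite[Theorem 1]{BMRH}, for any ring $B$ and any prime $\mathcal N$ of $B[t]$ lying over $N$, one has $\hgt\mathcal N=\hgt N[t]+\hgt(\mathcal N/N[t])$. With \eqref{extended} this gives $\hgt\mathcal N=e+\hgt\p A$. Since every $\q\in\Min(\Rh)$ arises for some $i$ and $N$, the formula follows.

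Finally, let $L=B[t]_{\mathcal N}$. Then $L/PL$ is the localization of $(W/P)[t]$ at the prime $(\pi,t_1-u_1,\dots,t_{e-1}-u_{e-1})$, so it is regular of dimension $e$. If $\p$ is minimal, then $P$ is the only minimal prime of $W$ by Theorem~\ref{rees}. In that case $PL$ is a nil ideal, and we take $\mathcal P=PL$.
\end{proof}

Ratliff and McAdam \cite{RM} proved that if $R$ is a Noetherian local domain and $\q\in\Min(\Rh)$, then some integral extension domain of $R$ has a maximal chain of length $e(\q)$. Here is the form their result takes in our setting.

\begin{theorem}\label{chain}
Let $\q\in\Min(\Rh)$, $\p=\q\cap R$ and $m\ge e(\q)-1$. Then $(R/\p)(t_1,\dots,t_m)$ has a finite extension domain, generated by one element, in which there is a maximal chain of length $e(\q)$.
\end{theorem}

\begin{proof}
Put $e=e(\q)$. The completion of $R/\p$ is $\Rh/\p\Rh$, so we may assume that $R$ is a domain and $\p=0$. By Theorem~\ref{rees}, $I$ has a Rees localization $W=B_N$, with $B=R[I/x]'$, which is a DVR of residual transcendence degree $e-1$. This is all that we use below. It remains true when $R$ and $W$ are replaced by $R(t_e,\dots,t_m)$ and $W(t_e,\dots,t_m)$, so we may assume $m=e-1$. Let $A=R(t_1,\dots,t_{e-1})$, and let $K$ be the quotient field of $R$.

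Choose $u_1,\dots,u_{e-1}\in B$ as in the preceding proof. By Lemma~\ref{compare} there is a finitely generated $R$-subalgebra $B_1$ of $B$ that contains $R[I/x]$ and the $u_i$ and maps onto $B/xB$. Then $N$ is the only prime of $B$ over $N_1=N\cap B_1$, so $\hgt N_1=1$ by $(*)$. The assignment $t_i\mapsto u_i$ defines a local homomorphism $A\to(B_1)_{N_1}$. Its image $E\subseteq K$ is a local domain with maximal ideal $ME$.

We claim that $E[w]$ has a maximal ideal of height one for some $w\in K$ integral over $E$. The ring $B_2=E[B_1]$ is a localization of $B_1$ and is finitely generated over $E$. The prime $N_2=N_1B_2$ has height one, so it is minimal over $MB_2$. It is also maximal, since its residue field is algebraic over that of $E$. Thus $N_2$ is isolated in its fiber over $E$. For a prime isolated in its fiber in a finitely generated algebra, Zariski's Main Theorem \cite[Tag 00Q9]{Stacks} provides an element $g\notin N_2$ of the integral closure $E'$ of $E$ in $B_2$ such that $E'[1/g]=B_2[1/g]$. As $B_2$ is finitely generated, we may replace $E'$ here by a finite $E$-subalgebra $E_1$ containing $g$. Then $N_2\cap E_1$ is a maximal ideal of height one. Choose $w$ in this ideal and in no other maximal ideal of the semilocal ring $E_1$. By $(*)$, the maximal ideal $N_2\cap E[w]$ has height one, as claimed.

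Let $Q$ be the kernel of the surjection $A[Z]\to E[w]$ sending the indeterminate $Z$ to $w$. Since $Q\cap R=0$, the ring $A[Z]_Q$ is the localization of $K[t_1,\dots,t_{e-1},Z]$ at the ideal generated by the $t_i-u_i$ and $Z-w$. It is therefore regular of dimension $e$. Choose a monic $f\in Q$ and a prime $Q_0\subseteq Q$ minimal over $f$. Then there is a saturated chain of length $e-1$ from $Q_0$ to $Q$. Since $A[Z]/(f)$ is free over $A$, we have $Q_0\cap A=0$. So $A[Z]/Q_0$ is a finite extension domain of $A$, and appending the preimage of $N_2\cap E[w]$ gives a maximal chain of length $e$ in it.
\end{proof}

\section{Generalized local rings}

In a generalized local ring every minimal prime is contracted from the completion. The results of the last section therefore give the Height Theorem, in the following more precise form.

\begin{theorem}\label{height}
Let $R$ be a generalized local ring of positive dimension whose maximal ideal $M$ is minimal over $I=(x_1,\dots,x_d)$, and let $A=R(t_1,\dots,t_{d-1})$. For each $\p\in\Min(R)$ there is an integer $e$ with $1\le e\le d$ such that the following hold.
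\begin{itemize}
\item[(1)] Some $A[I/x_i]'$ has a maximal ideal of height $e$ containing $M$. The local ring at this ideal has a unique minimal prime. This prime lies over $\p$, and the quotient by it is a regular Noetherian local ring.
\item[(2)] Some finite extension domain of $A/\p A$, generated by one element, has a maximal chain of length $e$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $R\to\Rh$ is injective, $\p=\q\cap R$ for some $\q\in\Min(\Rh)$. Krull's Height Theorem in $\Rh$ gives $\dim\Rh\le d$. Apply Theorems~\ref{formula} and~\ref{chain}, with $e=e(\q)$.
\end{proof}

\begin{remark}
If we drop the hypothesis $\bigcap_jM^j=0$, then (1) holds for a minimal prime $\p$ exactly when $\p=\bigcap_j(\p+M^j)$. Indeed, (1) implies that $R/\p$ is dominated by a Noetherian local ring, so Krull's Intersection Theorem gives this equality. Conversely, the equality says that $R/\p$ embeds in $\Rh/\p\Rh$. Then $\p$ is contracted from a prime of $\Rh$, hence from a minimal one, and the proof above applies.
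\end{remark}

Under a chain condition, the bound holds in $R$ itself.

\begin{corollary}
Let $R$ be a generalized local ring whose maximal ideal $M$ is minimal over an ideal with $d\ge1$ generators. If $R[t_1,\dots,t_d]$ is catenary, then $\hgt M\le d$.
\end{corollary}

\begin{proof}
Assume $\dim R>0$, let $\p\in\Min(R)$, and put $A=(R/\p)(t_1,\dots,t_{d-1})$. The domain in Theorem~\ref{height}(2) has the form $A[Z]/Q_0$ with $Q_0\ne0$ and $Q_0\cap A=0$, so $\hgt Q_0=1$. Thus $A[Z]$ has a saturated chain of length at most $d+1$ from $0$ to a maximal ideal $\mathcal N\supsetneq MA[Z]$. Since $A[Z]$ is catenary, $\dim R/\p+1\le\hgt\mathcal N\le d+1$.
\end{proof}

\section{Generalized local rings of large dimension}

To prove the Sharpness Theorem we compute heights by counting transcendence degrees over a Noetherian subring. Call an algebra over a ring $E$ {\it admissible} if it is a localization of an algebra that is integral over a finitely generated $E$-algebra. Admissibility is preserved by quotients, localizations and base change. If $E$ is a localization of a finitely generated $D$-algebra, then every admissible $E$-algebra is admissible over $D$, because integral closure commutes with localization.

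Let $D$ be a universally catenary Noetherian local ring. For a prime $Q$ of a $D$-algebra, put
$$\delta_D(Q)=\dim D/(Q\cap D)+\td_{\kappa(Q\cap D)}\kappa(Q).$$
This number is unchanged by localization and by contraction along an integral extension of $D$-algebras. It is finite for the primes of an admissible $D$-algebra.

\begin{lemma}\label{delta}
Let $Q\subsetneq N$ be primes of a $D$-algebra $S$, with $\delta_D(Q)$ finite.
\begin{itemize}
\item[(1)] $\hgt(N/Q)+\delta_D(N)\le\delta_D(Q)$.
\item[(2)] If $S$ is admissible over $D$, then equality holds in (1). In this case, for each $x\in N\setminus Q$ there is a prime $Q'$ with $Q\subseteq Q'\subset N$, $x\notin Q'$ and $\delta_D(Q')=\delta_D(N)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $S$ is finitely generated. Then equality in (1) is the dimension formula \cite[Theorem 15.6]{Ma}. Take $Q'$ maximal among the primes between $Q$ and $N$ that do not contain $x$. A Noetherian local domain of dimension at least two has infinitely many primes of height one, and only finitely many of them contain a given nonzero element. So $\hgt(N/Q')=1$, which proves (2) in this case.

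(1) If $S_0$ is a finitely generated subalgebra containing an element of $N\setminus Q$, then $\delta_D(N\cap S_0)<\delta_D(Q\cap S_0)\le\delta_D(Q)$. Letting $S_0$ grow gives $\delta_D(N)<\delta_D(Q)$. Apply this to each step of a chain from $Q$ to $N$.

(2) We may assume that $Q=0$ and that $S$ is integral over a finitely generated subalgebra $S_0$ containing $x$. Choose a prime $\widetilde N$ of $\overline S$ over $N$. By the Mori--Nagata Theorem \cite[(33.10)]{Na}, only finitely many primes of $\overline{S_0}$ lie over $N\cap S_0$. Choose $b\in\widetilde N\cap\overline{S_0}$ outside the others, and let $S_1=S_0[b]$. Then $\widetilde N\cap\overline{S_0}$ is the only prime of $\overline{S_0}$ over $\widetilde N\cap S_1$. By $(*)$, followed by Going Down for $\overline{S_0}\subseteq\overline S$, each chain in $S_1$ ending at $\widetilde N\cap S_1$ lifts to a chain in $\overline S$ ending at $\widetilde N$. This contracts to a chain of the same length in $S$ ending at $N$. These operations preserve $\delta_D$ and whether a prime contains $x$. So (2) follows from the finitely generated case, applied to $S_1$.
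\end{proof}

We now construct the rings. The subring $D$ in the next lemma is an elementary version of those in \cite{He,LR}, chosen so that enough transcendental elements remain in $T$.

\begin{lemma}\label{construct}
Let $(T,\m)$ be a complete Noetherian local domain of dimension $d\ge2$, and let $r\ge0$ be an integer. There are local rings $(D,\n)\subseteq(R,M)\subseteq T$ with the following properties.
\begin{itemize}
\item[(1)] $D$ is Noetherian, $R$ is a generalized local ring with $M=\n R$, and both have completion $T$.
\item[(2)] $R$ is a localization of the union of a chain $U_0\subseteq U_1\subseteq\cdots$ of polynomial rings in $r$ variables over $D$, all with the same quotient field.
\item[(3)] If $P\ne M$ is a prime of $R$, then $R_P$ is a localization of some $U_j$.
\item[(4)] If $\mathfrak P\ne0$ is a prime of $T$, then $D$ maps onto $R/(\mathfrak P\cap R)$.
\end{itemize}
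If $T$ is a UFD, then so is $R$.
\end{lemma}

\begin{proof}
Fix $0\ne y\in\m$. The sums $\sum_i\epsilon_iy^i$ with $\epsilon_i\in\{0,1\}$ are distinct, so $\lambda=|T|$ is uncountable. Let $F_0$ be the prime subfield of the quotient field of $T$. Choose $\tau=(\tau_1,\dots,\tau_r)\in T^r$ algebraically independent over $F_0$. List the pairs $(a,f)\in T\times(T\setminus\{0\})$ as $(a_\alpha,f_\alpha)_{\alpha<\lambda}$, where $\lambda$ is viewed as an initial ordinal. Recursively choose $z_\alpha\in a_\alpha+f_\alpha T$ transcendental over $F_0(\tau,z_\beta:\beta<\alpha)$. This is possible because the coset has $\lambda$ elements, while the algebraic closure of this field has fewer. Put
$$F=F_0(z_\alpha:\alpha<\lambda),\qquad D=F\cap T,\qquad \n=\m\cap D.$$
Then $(D,\n)$ is local with quotient field $F$, and $\tau$ is algebraically independent over $F$. Also $T=D+fT$ for all nonzero $f\in T$. This already gives (4) for any ring $R$ between $D$ and $T$.

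For $0\ne g\in D$ we have $gT\cap D=gD$, so $D/gD\cong T/gT$. Hence $D$ is Noetherian. Each nonzero $f\in T$ is a unit multiple of an element of $D$, since $D$ meets $f+fyT$. Therefore $\m=\n T$, and $D/\n^j\cong T/\m^j$ for all $j$.

By Prime Avoidance, choose $h_1,h_2,\ldots\in\n$ so that $h_j$ lies in no nonmaximal prime that is minimal over the ideal generated by a subset of $\{h_1,\dots,h_{j-1}\}$. The empty subset is allowed, so $h_j\neq0$. By induction on $l\le d$, a prime of $D$ containing $h_j$ for $l$ distinct indices $j$ has height at least $l$. So a nonmaximal prime contains $h_j$ for only finitely many $j$.

Put $\tau^{(0)}=\tau$. Using $T=D+h_jT$, choose recursively $c_j\in D^r$ and $\tau^{(j)}\in T^r$ such that
$$\tau^{(j-1)}=c_j+h_j\tau^{(j)}.$$
The rings $U_j=D[\tau^{(j)}]$ are polynomial rings over $D$, and $U_{j-1}\subseteq U_j\subseteq U_{j-1}[1/h_j]$. Their union $U$ satisfies $U=D+\n U$, so $U=D+\n^jU$ for all $j$. In the sequence
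$$D/\n^j\longrightarrow U/\n^jU\longrightarrow T/\m^j$$
the first map is surjective and the composite is bijective, so both maps are bijective. Thus $\n U=\m\cap U$ is maximal, and $R=U_{\n U}\subseteq T$ satisfies (1) and (2). If $P\ne M$, then $P\cap D\ne\n$, so there is $j$ with $h_l\notin P$ for all $l>j$. Then $U\subseteq(U_j)_{P\cap U_j}$, which proves (3).

Suppose $T$ is a UFD. We have seen that $gD\mapsto gT$ identifies the monoids of nonzero principal ideals of $D$ and $T$, so $D$ is a UFD. Its prime elements remain prime in each $U_j$, and hence in $U$ and $R$. Inverting them in $R$ yields a localization of $F[\tau]$, which is a UFD. Since $R$ is dominated by the Noetherian domain $T$, it satisfies the ascending chain condition on principal ideals. Nagata's criterion now shows that $R$ is a UFD.
\end{proof}

Fix $D\subseteq R\subseteq T$ as in the lemma. Since its completion is a domain, $D$ is universally catenary \cite[Theorem 31.6]{Ma}. Write $\delta=\delta_D$. By Lemma~\ref{construct}(2), $\delta\le d+r$ on the primes of $R$, so $\delta$ is finite on the primes of every admissible $R$-algebra. The next lemma shows that heights can be computed as though $R$ were finitely generated over $D$, as long as the residual transcendence degree is below $d-1$.

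\begin{lemma}\label{key}
Let $Q\subsetneq N$ be primes of an admissible $R$-algebra $S$. Suppose either that $N\cap R\ne M$, or that $N\cap R=M$ and $\td_k\kappa(N)\le d-2$. Then $\hgt(N/Q)=\delta(Q)-\delta(N)$.
\end{lemma}

\begin{proof}
We may assume that $Q=0$ and that $S$ is local with maximal ideal $N$. If $N\cap R\ne M$, then $S$ is admissible over $D$ by Lemma~\ref{construct}(3). The same is true if $MS=0$, since $R/M=D/\n$. In both cases Lemma~\ref{delta}(2) applies. So assume $0\ne MS\subseteq N$.

Let $S^*=S\otimes_RT$, an admissible $T$-algebra. Since $R/M^j\cong T/M^jT$, we have $S^*/M^jS^*\cong S/M^jS$ for all $j$. Thus $N^*=NS^*$ is a maximal ideal with residue field $\kappa(N)$, and $\delta_T(N^*)\le d-2$. If $M^jS^*_{N^*}=0$ for some $j$, then $M^jS=M^{j+1}S$, so $M^jS=0$ by Nakayama's Lemma. This is impossible in the domain $S$. As $M$ is finitely generated, some $x\in M$ is therefore not nilpotent in $S^*_{N^*}$. By Lemma~\ref{delta}(2), applied over $T$, there is a prime $Q^*\subset N^*$ with $x\notin Q^*$ and
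$$\delta_T(Q^*)=\delta_T(N^*)+1\le d-1.$$
In particular $\dim T/(Q^*\cap T)<d$, so $Q^*\cap T\ne0$.

Let $Q_1=Q^*\cap S$ and $P=Q_1\cap R$. Since $x\notin P$, Lemma~\ref{construct}(3) shows that $S_{Q_1}$ is admissible over $D$. Since $P$ is contracted from a nonzero prime of $T$, Lemma~\ref{construct}(4) shows that $S/Q_1$ is admissible over $D$. Applying Lemma~\ref{delta}(2) to both rings, we obtain
$$\hgt N\ge\hgt Q_1+\hgt(N/Q_1)=\bigl(\delta(0)-\delta(Q_1)\bigr)+\bigl(\delta(Q_1)-\delta(N)\bigr).$$
The reverse inequality is Lemma~\ref{delta}(1).
\end{proof}

\begin{theorem}\label{sharp}
Let $T$ be a complete Noetherian local domain of dimension $d\ge2$, and let $n\ge d$ be an integer. There is a catenary generalized local domain $R$ of dimension $n$ with completion $T$. Its maximal ideal $M$ is minimal over $d$ elements, and $R$ can be chosen so that the rings $A=R(t_1,\dots,t_m)$ satisfy the following.
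\begin{itemize}
\item[(1)] For all $m\ge0$, every maximal ideal of every integral extension domain of $A$ has height $n$.
\item[(2)] If $m\le d-2$ and $S$ is an extension domain of $A$ that is integral over a finitely generated $A$-subalgebra, then every maximal ideal of $S$ containing $M$ has height $n+\td_AS$.
\item[(3)] If $m\le d-2$, then every maximal chain in every integral extension domain of $A$ has length $n$.
\end{itemize}
If $T$ is a UFD, then $R$ can in addition be taken to be a UFD.
\end{theorem}

\begin{proof}
Take $R$ from Lemma~\ref{construct} with $r=n-d$. By Theorem~\ref{char}, $M$ is minimal over $d$ elements. For any $m$, let $S$ be an extension domain of $A$ that is integral over a finitely generated $A$-subalgebra, and let $N$ be a maximal ideal of $S$ containing $M$. Then $S$ is admissible over $R$. By the Nullstellensatz, $\kappa(N)$ is algebraic over $k(t_1,\dots,t_m)$. Hence in $S$ we have
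\begin{equation}\label{values}
\delta(0)=n+m+\td_AS,\qquad\delta(N)=\td_k\kappa(N)=m.
\end{equation}
Statement (2) now follows from Lemma~\ref{key}.

Suppose that $S$ is integral over $A$, so that its maximal ideals are exactly the primes containing $M$. By \eqref{values} and Lemma~\ref{delta}(1), $\dim S\le n$. If $m\le d-2$, then Lemma~\ref{key} applies to all pairs of comparable primes of $S$, so $\delta$ drops by exactly one at each step of a saturated chain. This proves (3). Taking $m=0$ and $S=R$, we also see that $R$ is catenary of dimension $n$.

It remains to prove $\hgt N\ge n$ in (1). If $D_1$ is a finite extension of $D$ in its quotient field $F$, then its completion $D_1\otimes_DT$ embeds in the domain $F\otimes_DT$, so $D_1$ is local. Hence $\overline D$ is local. The ring $A'=A[\overline D]$ is integral over $A$. It is integrally closed, since by Lemma~\ref{construct}(2) it is a localization of an ascending union of polynomial rings over $\overline D$. The residue field $k'$ of $\overline D$ is algebraic over $k$, so $k'\otimes_kk(t_1,\dots,t_m)$ is a field. Thus $\overline D\otimes_Dk(t_1,\dots,t_m)$ has only one prime. Since $A'/MA'$ is a quotient of this ring, $A'$ is local. Moreover $\dim A'=\dim A\ge\dim R=n$.

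Choose a prime $\widetilde N$ of $\overline S$ over $N$. It lies over the maximal ideal of $A'$, so Going Down for $A'\subseteq\overline S$ gives $\hgt\widetilde N\ge n$. By Incomparability, $\hgt N\ge n$.
\end{proof}

A generalized local ring whose completion is a one-dimensional domain has dimension one \cite[Corollary 4.5]{Olb}. By Theorem~\ref{sharp}, no complete local domain of higher dimension imposes any upper bound. Taking $T$ to be a power series ring in two variables gives the following catenary counterpart of the examples in \cite{HRW}.

\begin{corollary}
For every field $k$ and every $n\ge2$ there is a generalized local UFD with completion $k[[X,Y]]$, whose maximal ideal is generated by two elements, such that every maximal chain in every integral extension domain has length $n$. \qed
\end{corollary}

\end{document}
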